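\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\ds}{\,\mathrm ds}
\newcommand{\dxt}{\,\mathrm dx\,\mathrm dt}
\newcommand{\Wel}{W_\mathrm{el}}
\newcommand{\Wch}{W_\mathrm{ch}}
\newcommand{\E}{\mathcal E}
\newcommand{\wto}{\rightharpoonup}
\allowdisplaybreaks

\title{A short existence proof for Cahn-Hilliard systems\\
coupled with elasticity and damage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Phase separation in an elastic alloy that suffers irreversible damage can be
modeled by a Cahn-Larch\'e system together with a doubly nonlinear inclusion.
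Heinemann and Kraus proved that this system has weak solutions by regularizing
it, discretizing in time and passing to two successive limits. We prove their
theorem with one limit and no regularization. In each time step, the derivative
of the energy density with respect to a phase variable is replaced by its
maximum or minimum between the old and the new value. The step then consists of
three convex minimization problems, and the discrete energy inequality holds
with the full dissipation and no remainder, although the density is only of
class $C^1$.
\end{abstract}

\noindent{\it AMS Subject classifications:} 35K85, 35K55, 49J40, 74A45, 82C26.\\[2mm]
{\it Keywords:} Cahn-Larch\'e system, rate-dependent damage, weak solution,
energy inequality, staggered time discretization.

\section{Introduction}

Solder alloys in electronic devices age in two ways. Their components demix into
phases which coarsen with time, and the misfit between these phases produces
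stresses which open micro-cracks. Each process changes the stresses that drive
the other, so a model of ageing has to contain both.

Demixing in an elastic solid is governed by the Cahn-Larch\'e system, for which
Garcke \cite{Gar00} constructed weak solutions by incremental minimization.
Gradient models of damage go back to Fr\'emond and Nedjar \cite{FN96}; their
rate-independent versions are analyzed in \cite{MR06,TM10}. Heinemann and Kraus
\cite{HK11} coupled the Cahn-Larch\'e system with rate-dependent damage. They
expressed the damage law by a one-sided variational inequality and an energy
inequality, and proved that solutions in this sense exist.

The difficult part of their theorem is the energy inequality. In the implicit
Euler scheme, comparing the minimizer with the previous state gives only half of
the quadratic dissipation. Testing the Euler-Lagrange equations with the
increments gives all of it, but leaves remainders because the energy is not
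convex. One of them pairs the damage force, which the energy bounds only in
$L^1$, with the damage rate, which is bounded in $L^2$. To control the
remainders, \cite{HK11} adds a $4$-Laplacian to the force balance and a
viscosity to the diffusion equation, and removes both in a second limit passage.
The extensions \cite{HK13,BHKS15} also start from a system with a $4$-Laplacian.
For related viscoelastic models, discrete energy inequalities are obtained in
\cite{RT15,HKRR17,LRR24} from fractional steps or convex-concave splitting.
These schemes use convexity or semiconvexity in the phase variables, which is
not assumed in \cite{HK11}.

The aim of this note is a direct proof of the theorem of Heinemann and Kraus.
For $F\in C^1(\R)$, an old value $a$ and a new value $s$, we replace $F'(s)$ by
\begin{equation}\label{eq:D}
 DF(a,s):=\begin{cases}\max_{[a,s]}F'&\text{if }s\ge a,\\
                       \min_{[s,a]}F'&\text{if }s\le a.\end{cases}
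\end{equation}
This function is nondecreasing in $s$, so the incremental problems are convex.
It satisfies $F(s)-F(a)\le DF(a,s)(s-a)$, so no remainders occur. The
regularized system and the second limit passage are therefore not needed. We
also treat the constraint $z\ge0$ on the damage variable before passing to the
limit. All nonpositive test functions are then admissible at the discrete level,
which removes the approximation schemes of \cite[Lemmas 5.1 and 5.2]{HK11}.
No result of \cite{HK11} is used.

Several ingredients are known. The $H^{-1}$ minimization and the compactness
arguments follow \cite{Gar00,HK11}. The truncation in Lemma~\ref{lem:EL} and the
formula for the multiplier adapt \cite[Lemma 5.3]{HK11}. Lowering a test
function by a small constant, as in Lemma~\ref{lem:conv}, is a device from
rate-independent damage \cite{MR06,TM10}. Staggered schemes are common in
fracture and damage \cite{BFM00,RT15,Rou19}. The expression \eqref{eq:D} is
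Godunov's numerical flux for $F'$ with its arguments interchanged, see
\cite{Osh84}, and using it amounts to minimizing a convex majorant of $F$, as in
majorization-minimization algorithms \cite{HL04}. Its closest relatives in time
discretization are convex-concave splitting \cite{ES93,Eyr98} and the difference
quotient of $F$ \cite{DN91,Rou19}; the latter gives an exact chain rule but need
not be monotone. We do not know of an earlier use of \eqref{eq:D} for the
present purpose.

Sections~\ref{sec:model} and~\ref{sec:ass} contain the model and the hypotheses,
and Section~\ref{sec:weak} the statements. The main result,
Theorem~\ref{thm:main}, is proved in Sections~\ref{sec:prel}--\ref{sec:limit}.
Section~\ref{sec:visc} shows that the same argument also gives the existence
theorem of \cite{HK11} for the regularized system.

\section{Model}\label{sec:model}

A state of a binary alloy in $\Omega\subset\R^n$ is a triple $q=(u,c,z)$ of a
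displacement $u$, a concentration difference $c$ and a damage variable $z$. The
material is intact where $z=1$ and maximally damaged where $z=0$. The strain is
$e(u)=\frac12(\nabla u+(\nabla u)^t)$.

\subsection{Energies and evolutionary equations}

We collect the chemical and the elastic energy density in
\[
 W(e,c,z):=\Wch(c)+\Wel(e,c,z)
\]
and write $W(q)$, $\partial_eW(q)$, etc.\ for the values at $(e(u),c,z)$. A state
with $0\le z\le1$ has the free energy
\[
 \E(q):=\int_\Omega\frac12|\nabla c|^2+\frac1p|\nabla z|^p+W(q)\dx .
\]
The evolution in $\Omega_T:=(0,T)\times\Omega$ is given by
\begin{equation}\label{eq:system}
\begin{aligned}
 &\partial_tc=\Delta\mu,\qquad \mu=-\Delta c+\partial_cW(q),\qquad
   \operatorname{div}\partial_eW(q)=0,\\
 &0\in-\operatorname{div}(|\nabla z|^{p-2}\nabla z)+\partial_zW(q)-\alpha
   +\beta\partial_tz+\partial I_{[0,\infty)}(z)
   +\partial I_{(-\infty,0]}(\partial_tz),
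\end{aligned}
\end{equation}
where $I_A$ is the indicator function of convex analysis. We prescribe
$c(0)=c^0$, $z(0)=z^0$, and $u=b$ on a part $\Gamma$ of $\partial\Omega$. The
rest of the boundary is traction free, and $c$, $\mu$ and $z$ satisfy
homogeneous Neumann conditions on $\partial\Omega$.

\section{Assumptions and Notation}\label{sec:ass}

\begin{enumerate}
\item \textit{Setting.} Let $n\in\{1,2,3\}$, $p>n$ and $\alpha,\beta,T>0$, and
let $\Omega\subset\R^n$ be a bounded Lipschitz domain. The densities
$\Wch\in C^1(\R)$ and $\Wel\in C^1(\R^{n\times n}\times\R\times\R)$ are
nonnegative, and $\Wel(e,c,z)=\Wel(e^t,c,z)$. In particular, $\partial_eW$ is
symmetric whenever $e$ is.

\item \textit{Convexity and growth.} There are $\eta,C>0$ such that, for
symmetric $e,e_1,e_2$, for $c\in\R$ and for $z\in[0,1]$,
\begin{align}
 \eta|e_1-e_2|^2&\le\big(\partial_e\Wel(e_1,c,z)-\partial_e\Wel(e_2,c,z)\big)
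   :(e_1-e_2),\tag{A1}\label{A1}\\
 \Wel(e,c,z)&\le C(1+|e|^2+|c|^2),\tag{A2}\label{A2}\\
 |\partial_c\Wel(e,c,z)|&\le C(1+|e|+|c|^2),\tag{A3}\label{A3}\\
 |\partial_z\Wel(e,c,z)|&\le C(1+|e|^2+|c|^2),\tag{A4}\label{A4}\\
 |\Wch'(c)|&\le C(1+|c|^\kappa).\tag{A5}\label{A5}
\end{align}
Here $\kappa=3$ if $n=3$, and $\kappa>0$ is arbitrary if $n=2$. For $n=1$,
condition \eqref{A5} is not imposed.

\item \textit{Data.} The set $\Gamma\subset\partial\Omega$ is measurable with
$\mathcal H^{n-1}(\Gamma)>0$. Moreover,
$b\in W^{1,1}(0,T;H^1(\Omega;\R^n))$, $c^0\in H^1(\Omega)$ and
$z^0\in Z:=\{z\in W^{1,p}(\Omega)\,|\,0\le z\le1\}$.
\end{enumerate}

\begin{remark}
These hypotheses are contained in those of \cite{HK11}. That paper also requires
$|\partial_e\Wel(e_1+e_2,c,z)|\le C(\Wel(e_1,c,z)+|e_2|+1)$ and
$b\in W^{1,1}(0,T;W^{1,\infty}(\Omega;\R^n))$.
\end{remark}

We omit $\Omega$ and the target from the names of function spaces. The subscript
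in $H^1_\Gamma$ and $W^{1,4}_\Gamma$ means zero trace on $\Gamma$, and
$W^{1,p}_+$, $W^{1,p}_-$ are the cones of nonnegative and nonpositive functions.
We write $[s]^+=\max\{s,0\}$, and $\chi_A$ for the characteristic function of
$A$. Let $V_0:=\{\zeta\in H^1\,|\,\int_\Omega\zeta\dx=0\}$. For $v\in V_0$, the
function $(-\Delta)^{-1}v\in V_0$ is defined by
$\int_\Omega\nabla(-\Delta)^{-1}v\cdot\nabla\zeta\dx=\int_\Omega v\zeta\dx$ for
all $\zeta\in H^1$. The trajectory space $\mathcal Q$ consists of all $(u,c,z)$
with
\begin{gather*}
 u\in L^\infty(0,T;H^1),\qquad c\in L^\infty(0,T;H^1)\cap H^1(0,T;(H^1)^*),\\
 z\in L^\infty(0,T;W^{1,p})\cap H^1(0,T;L^2).
\end{gather*}

Besides Sobolev embeddings, Poincar\'e's inequality and the convergence theorems
of Lebesgue and Vitali, we use three standard facts.
\begin{itemize}
\item \textit{Korn.} $\|v\|_{H^1}\le C\|e(v)\|_{L^2}$ for all $v\in H^1_\Gamma$.
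\item \textit{Radon-Riesz.} If $1<s<\infty$, $v_k\wto v$ in $L^s$ and
$\limsup\|v_k\|_{L^s}\le\|v\|_{L^s}$, then $v_k\to v$ in $L^s$.
\item \textit{Aubin-Lions-Simon} \cite[Corollary 4]{Sim87}. Let
$X\hookrightarrow B\hookrightarrow Y$ be Banach spaces, the first embedding
being compact. Then bounded subsets of $L^\infty(0,T;X)\cap H^1(0,T;Y)$ are
relatively compact in $C([0,T];B)$.
\end{itemize}

\section{Weak formulation and existence theorems}\label{sec:weak}

\subsection{Original problem}

The notion of solution is that of \cite[Definition 4.5]{HK11}.

\begin{definition}[Weak solution]\label{def:weak}
Let $q=(u,c,z)\in\mathcal Q$ satisfy $u=b$ on $\Gamma$, $c(0)=c^0$, $z(0)=z^0$,
$0\le z\le1$ and $\partial_tz\le0$. We call $q$ a weak solution of
\eqref{eq:system} if there are $\mu\in L^2(0,T;H^1)$ and $r\in L^1(\Omega_T)$
with the following properties.
\begin{enumerate}
\item For all $\zeta\in L^2(0,T;H^1)$ with $\partial_t\zeta\in L^2(\Omega_T)$ and
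$\zeta(T)=0$,
\begin{equation}\label{eq:w1}
 \int_{\Omega_T}(c-c^0)\partial_t\zeta\dxt
 =\int_{\Omega_T}\nabla\mu\cdot\nabla\zeta\dxt,
\end{equation}
and for all $\zeta\in L^2(0,T;H^1)$,
\begin{equation}\label{eq:w2}
 \int_{\Omega_T}\mu\zeta\dxt
 =\int_{\Omega_T}\nabla c\cdot\nabla\zeta+\partial_cW(q)\zeta\dxt .
\end{equation}
\item For all $\zeta\in L^2(0,T;H^1_\Gamma)$,
\begin{equation}\label{eq:w3}
 \int_{\Omega_T}\partial_eW(q):e(\zeta)\dxt=0 .
\end{equation}
\item For all $\zeta\in L^p(0,T;W^{1,p}_-)\cap L^\infty(\Omega_T)$,
\begin{equation}\label{eq:w4}
 \int_{\Omega_T}|\nabla z|^{p-2}\nabla z\cdot\nabla\zeta
 +\big(\partial_zW(q)-\alpha+\beta\partial_tz+r\big)\zeta\dxt\ge0,
\end{equation}
and for a.e.\ $t$ and all $\zeta\in W^{1,p}_+$,
\begin{equation}\label{eq:w5}
 \int_\Omega r(t)(\zeta-z(t))\dx\le0 .
\end{equation}
\item For a.e.\ $0\le t_1\le t_2\le T$,
\begin{multline}\label{eq:w6}
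 \E(q(t_2))+\alpha\int_\Omega z(t_1)-z(t_2)\dx
 +\int_{t_1}^{t_2}\!\!\int_\Omega\beta|\partial_tz|^2+|\nabla\mu|^2\dxt\\
 \le\E(q(t_1))+\int_{t_1}^{t_2}\!\!\int_\Omega\partial_eW(q):e(\partial_tb)\dxt .
\end{multline}
\end{enumerate}
\end{definition}

The next statement contains the main result of Heinemann and Kraus,
\cite[Theorem 4.6]{HK11}.

\begin{theorem}[Existence theorem]\label{thm:main}
Under the assumptions of Section~\ref{sec:ass}, system \eqref{eq:system} has a
weak solution. It can be chosen such that $u\in C([0,T];H^1)$,
\begin{equation}\label{eq:r}
 r=-\chi_{\{z=0\}}[\partial_zW(q)]^+,
\end{equation}
and \eqref{eq:w6} holds for $t_1=0$ and for a.e.\ $t_1\in(0,T)$, in both cases
with every $t_2\in[t_1,T]$.
\end{theorem}

\subsection{Regularized problem}

For $\varepsilon>0$ put
\[
 \E_\varepsilon(q):=\E(q)+\frac\varepsilon4\int_\Omega|\nabla u|^4\dx,\qquad
 S_\varepsilon(q):=\partial_eW(q)+\varepsilon|\nabla u|^2\nabla u .
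\]
Weak solutions of the viscous problem \cite[Definition 4.3]{HK11} are defined by
the following changes to Definition~\ref{def:weak}. One requires
$u\in L^\infty(0,T;W^{1,4})$ and $\partial_tc\in L^2(\Omega_T)$. In
\eqref{eq:w2}, $\varepsilon\partial_tc$ is added to $\partial_cW(q)$. In
\eqref{eq:w3} and \eqref{eq:w6}, $\partial_eW(q):e(\cdot)$ becomes
$S_\varepsilon(q):\nabla(\cdot)$, and \eqref{eq:w3} is tested with
$L^4(0,T;W^{1,4}_\Gamma)$. In \eqref{eq:w6}, $\E$ becomes $\E_\varepsilon$ and
$\varepsilon|\partial_tc|^2$ is added to $|\nabla\mu|^2$. The following result
contains \cite[Theorem 4.4]{HK11}. It plays no role in the proof of
Theorem~\ref{thm:main}.

\begin{theorem}[Viscous problem]\label{thm:visc}
Assume in addition that $b\in W^{1,1}(0,T;W^{1,4})$. Then for each
$\varepsilon>0$ the viscous problem has a weak solution with $r$ given by
\eqref{eq:r}.
\end{theorem}

\section{Proof of the existence theorems}

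\subsection{Preliminaries}\label{sec:prel}

Applying \eqref{eq:D} to $F=W(e,\cdot,z)$ and to $F=W(e,c,\cdot)$ defines the
functions $D_cW(e,z;a,s)$ and $D_zW(e,c;a,s)$.

\begin{lemma}[Monotone discrete derivative]\label{lem:D}
Let $F\in C^1(\R)$. Then $DF(a,a)=F'(a)$, the function $DF(a,\cdot)$ is
nondecreasing, and
\begin{equation}\label{eq:chain}
 F(s)-F(a)\le DF(a,s)(s-a)\qquad\text{for all }a,s\in\R .
\end{equation}
The functions $D_cW$ and $D_zW$ are jointly continuous in all their arguments.
\end{lemma}

\begin{proof}
As $s$ moves away from $a$, the interval in \eqref{eq:D} grows, so the maximum
can only increase and the minimum can only decrease. This is the monotonicity.
The mean value theorem gives \eqref{eq:chain}. Each branch of $D_cW$ is a maximum
or minimum over $\theta\in[0,1]$ of the continuous function
$\partial_cW(e,a+\theta(s-a),z)$, and the branches agree for $s=a$. Hence $D_cW$
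is continuous, and likewise $D_zW$.
\end{proof}

Next we record the growth of these functions. From now on strains are symmetric
and damage values lie in $[0,1]$. Put
$\omega(s):=s^2+\max_{[-s,s]}|\Wch'|$ for $s\ge0$. By \eqref{A5} and the Sobolev
embedding, which is $H^1\hookrightarrow L^\infty$ for $n=1$,
\begin{equation}\label{eq:omega}
 v\mapsto\omega(|v|)\quad\text{maps bounded subsets of $H^1$ to bounded subsets
 of $L^2$.}
\end{equation}
Since $DF(a,s)$ is a value of $F'$ between $a$ and $s$, conditions \eqref{A3} and
\eqref{A4} give
\begin{equation}\label{eq:growD}
 |D_cW(e,z;a,s)|\le C\big(1+|e|+\omega(|a|+|s|)\big),\qquad
 |D_zW(e,c;a,s)|\le C(1+|e|^2+|c|^2).
\end{equation}
Furthermore,
\begin{equation}\label{eq:growe}
 |\partial_eW(e,c,z)|\le C(1+|e|+|c|),\qquad
 |e|^2\le C\big(1+|c|^2+W(e,c,z)\big).
\end{equation}
Indeed, let $\tilde e$ be any symmetric matrix with $|\tilde e|=1+|e|+|c|$.
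Convexity, $\Wel\ge0$ and \eqref{A2} give
$\partial_eW(e,c,z):\tilde e\le\Wel(e+\tilde e,c,z)\le C|\tilde e|^2$, which is
the first bound. The second follows from the first and Young's inequality,
because \eqref{A1} implies
$W(e,c,z)\ge\partial_eW(0,c,z):e+\frac\eta2|e|^2$.

\begin{lemma}[Continuity of the nonlinear terms]\label{lem:cont}
Let $e_k\to e$ in $L^2$, let $c_k,c_k^-\wto c$ in $H^1$, and let
$z_k,z_k^-\in Z$ converge weakly to $z$ in $W^{1,p}$. Then
\begin{align*}
 W(e_k,c_k,z_k)&\to W(e,c,z)\ \text{ in }L^1,&
 D_cW(e_k,z_k^-;c_k^-,c_k)&\wto\partial_cW(e,c,z)\ \text{ in }L^2,\\
 \partial_eW(e_k,c_k,z_k)&\to\partial_eW(e,c,z)\ \text{ in }L^2,&
 D_zW(e_k,c_k;z_k^-,z_k)&\to\partial_zW(e,c,z)\ \text{ in }L^1.
\end{align*}
\end{lemma}

\begin{proof}
All arguments converge in $L^2$, so by continuity the four sequences converge in
measure to the stated limits. The sequence of the $D_cW$ is bounded in $L^2$ by
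\eqref{eq:omega} and \eqref{eq:growD}, hence it converges weakly. The functions
$\Wel$, $|\partial_eW|^2$ and $|D_zW|$ are dominated by the uniformly integrable
sequence $C(1+|e_k|^2+|c_k|^2)$, so Vitali's theorem applies to them. Finally,
$\|\Wch(c_k)-\Wch(c)\|_{L^1}\le\|\omega(|c_k|+|c|)\|_{L^2}\|c_k-c\|_{L^2}\to0$.
\end{proof}

\begin{lemma}[Elastic equilibrium]\label{lem:U}
For $w\in H^1(\Omega;\R^n)$, $c\in H^1$ and $z\in Z$, the functional
$\E(\cdot,c,z)$ has a unique minimizer $u=U(w,c,z)$ in $w+H^1_\Gamma$, and
\begin{equation}\label{eq:U}
 \int_\Omega\partial_eW(e(u),c,z):e(\zeta)\dx=0
 \qquad\text{for all }\zeta\in H^1_\Gamma .
\end{equation}
If $w_k\to w$ in $H^1$, $c_k\wto c$ in $H^1$ and $Z\ni z_k\wto z$ in $W^{1,p}$,
then $U(w_k,c_k,z_k)\to U(w,c,z)$ in $H^1$.
\end{lemma}

\begin{proof}
By \eqref{A1}, \eqref{eq:growe} and Korn's inequality, the functional is strictly
convex, continuous, G\^ateaux differentiable and coercive on $w+H^1_\Gamma$. This
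proves the first claim. Put $u_k:=U(w_k,c_k,z_k)$, $v_k:=u+w_k-w$ and
$\zeta_k:=u_k-v_k\in H^1_\Gamma$. By \eqref{A1}, and by \eqref{eq:U} for $u_k$
and for $u$,
\begin{align*}
 \eta\|e(\zeta_k)\|_{L^2}^2
 &\le\int_\Omega\big(\partial_eW(e(u_k),c_k,z_k)-\partial_eW(e(v_k),c_k,z_k)\big)
   :e(\zeta_k)\dx\\
 &=\int_\Omega\big(\partial_eW(e(u),c,z)-\partial_eW(e(v_k),c_k,z_k)\big)
   :e(\zeta_k)\dx .
\end{align*}
Since $v_k\to u$ in $H^1$, the last bracket tends to $0$ in $L^2$ by
Lemma~\ref{lem:cont}. Korn's inequality gives $\zeta_k\to0$ in $H^1$.
\end{proof}

\subsection{Time-discrete problem}\label{sec:discrete}

Let $M\in\mathbb N$, $\tau:=T/M$, $b^m:=b(m\tau)$ and $u^0:=U(b^0,c^0,z^0)$. We
write $q^m=(u^m,c^m,z^m)$ and $e^m=e(u^m)$. For $m=1,\dots,M$, the state $q^m$ is
obtained from $q^{m-1}$ in three steps.
\begin{enumerate}
\item The concentration $c^m$ minimizes, over $c\in c^{m-1}+V_0$,
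\[
 \int_\Omega\Big(\frac12|\nabla c|^2
 +\int_{c^{m-1}}^{c}D_cW(e^{m-1},z^{m-1};c^{m-1},s)\ds
 +\frac1{2\tau}\big|\nabla(-\Delta)^{-1}(c-c^{m-1})\big|^2\Big)\dx .
\]
\item The damage variable $z^m$ minimizes, over $z\in Z$ with $z\le z^{m-1}$,
\[
 \int_\Omega\Big(\frac1p|\nabla z|^p
 +\int_{z^{m-1}}^{z}D_zW(e^{m-1},c^m;z^{m-1},s)\ds
 -\alpha z+\frac\beta{2\tau}|z-z^{m-1}|^2\Big)\dx .
\]
\item The displacement is $u^m:=U(b^m,c^m,z^m)$.
\end{enumerate}
Both functionals are convex by Lemma~\ref{lem:D}. By \eqref{eq:omega} and
\eqref{eq:growD}, they are Lipschitz on bounded subsets of their closed convex
domains and may be differentiated under the integral sign. The first is coercive
by Poincar\'e's inequality, since its inner integral is at least
$\partial_cW(q^{m-1})(c-c^{m-1})$ and $\partial_cW(q^{m-1})\in L^2$. The second
is coercive because $0\le z\le1$. Hence the minimizers exist.

We abbreviate $\dot c^m:=(c^m-c^{m-1})/\tau$, $\dot z^m:=(z^m-z^{m-1})/\tau\le0$
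and
\begin{gather*}
 f^m:=D_cW(e^{m-1},z^{m-1};c^{m-1},c^m),\qquad
 g^m:=D_zW(e^{m-1},c^m;z^{m-1},z^m),\\
 h^m:=g^m-\alpha+\beta\dot z^m,\qquad r^m:=-\chi_{\{z^m=0\}}[g^m]^+,\\
 \mu^m:=-(-\Delta)^{-1}\dot c^m+\frac1{|\Omega|}\int_\Omega f^m\dx,\qquad
 \sigma^m:=\partial_eW\big(e(u^{m-1}+b^m-b^{m-1}),c^m,z^m\big).
\end{gather*}

\begin{lemma}[Discrete equations and energy inequality]\label{lem:EL}
For $m=1,\dots,M$,
\begin{align}
 \int_\Omega\dot c^m\zeta+\nabla\mu^m\cdot\nabla\zeta\dx&=0
  &&\text{for all }\zeta\in H^1,\label{eq:d1}\\
 \int_\Omega\nabla c^m\cdot\nabla\zeta+(f^m-\mu^m)\zeta\dx&=0
  &&\text{for all }\zeta\in H^1,\label{eq:d2}\\
 \int_\Omega|\nabla z^m|^{p-2}\nabla z^m\cdot\nabla\zeta+(h^m+r^m)\zeta\dx&\ge0
  &&\text{for all }\zeta\in W^{1,p}_-,\label{eq:d3}
\end{align}
and
\begin{equation}\label{eq:d4}
 \E(q^m)+\tau\int_\Omega-\alpha\dot z^m+\beta|\dot z^m|^2+|\nabla\mu^m|^2\dx
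 \le\E(q^{m-1})+\int_\Omega\sigma^m:e(b^m-b^{m-1})\dx .
\end{equation}
\end{lemma}

\begin{proof}
The definition of $\mu^m$ gives \eqref{eq:d1}, and also \eqref{eq:d2} for
constant $\zeta$. For $\zeta\in V_0$, \eqref{eq:d2} is the Euler-Lagrange
equation of step (i). Step (ii) gives
\begin{equation}\label{eq:VI}
 \int_\Omega|\nabla z^m|^{p-2}\nabla z^m\cdot\nabla(\xi-z^m)+h^m(\xi-z^m)\dx\ge0
 \qquad\text{for all }\xi\in Z,\ \xi\le z^{m-1}.
\end{equation}

\textit{Proof of \eqref{eq:d3}.} For $\zeta\in W^{1,p}_-$ and $s>0$, the function
$\xi=[z^m+s\zeta]^+$ is admissible in \eqref{eq:VI}. The gradient of $\xi-z^m$
equals $s\nabla\zeta$ a.e.\ on $P_s:=\{z^m+s\zeta>0\}$. Elsewhere it equals
$-\nabla z^m$, which makes a nonpositive contribution to \eqref{eq:VI}. Dropping
this contribution and dividing by $s$, we get
\[
 \int_{P_s}|\nabla z^m|^{p-2}\nabla z^m\cdot\nabla\zeta\dx
 +\int_\Omega h^m\max\{\zeta,-z^m/s\}\dx\ge0 .
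\]
As $s\searrow0$, the sets $P_s$ increase to $\{z^m>0\}$. Since $\nabla z^m=0$
a.e.\ on $\{z^m=0\}$, dominated convergence yields
\[
 \int_\Omega|\nabla z^m|^{p-2}\nabla z^m\cdot\nabla\zeta\dx
 +\int_{\{z^m>0\}}h^m\zeta\dx\ge0 .
\]
On $\{z^m>0\}$ we have $r^m=0$. On $\{z^m=0\}$ we have
$h^m+r^m\le g^m-[g^m]^+\le0$ and thus $(h^m+r^m)\zeta\ge0$. This proves
\eqref{eq:d3}.

\textit{Proof of \eqref{eq:d4}.} We change one variable at a time, using
convexity for the gradient terms and \eqref{eq:chain} for $W$. By \eqref{eq:d2}
with $\zeta=\dot c^m$ and \eqref{eq:d1} with $\zeta=\mu^m$,
\[
 \E(u^{m-1},c^m,z^{m-1})-\E(q^{m-1})
 \le\tau\int_\Omega\nabla c^m\cdot\nabla\dot c^m+f^m\dot c^m\dx
 =-\tau\int_\Omega|\nabla\mu^m|^2\dx .
\]
By \eqref{eq:VI} with $\xi=z^{m-1}$,
\begin{align*}
 \E(u^{m-1},c^m,z^m)-\E(u^{m-1},c^m,z^{m-1})
 &\le\tau\int_\Omega|\nabla z^m|^{p-2}\nabla z^m\cdot\nabla\dot z^m
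   +g^m\dot z^m\dx\\
 &\le\tau\int_\Omega\alpha\dot z^m-\beta|\dot z^m|^2\dx .
\end{align*}
By the minimality of $u^m$ and the convexity of $W$ in $e$,
\[
 \E(q^m)\le\E(u^{m-1}+b^m-b^{m-1},c^m,z^m)
 \le\E(u^{m-1},c^m,z^m)+\int_\Omega\sigma^m:e(b^m-b^{m-1})\dx .
\]
The sum of these three inequalities is \eqref{eq:d4}.
\end{proof}

For each of the families $y^m$ above, we set $y_M(t):=y^m$ and
$y_M^-(t):=y^{m-1}$ for $t\in((m-1)\tau,m\tau]$. The second notation is needed
only for $q$ and $b$, and for these both interpolants take the value $y^0$ at
$t=0$. The piecewise affine interpolants of $c^m$ and $z^m$ are denoted by
$\hat c_M$ and $\hat z_M$, so that $\partial_t\hat c_M=\dot c_M$ and
$\partial_t\hat z_M=\dot z_M$.

\begin{lemma}[A-priori estimates]\label{lem:apriori}
With a constant $C$ independent of $M$ and $m$,
\begin{gather*}
 \|u^m\|_{H^1}+\|c^m\|_{H^1}+\|z^m\|_{W^{1,p}}
 +\|\sigma^m\|_{L^2}+\|f^m\|_{L^2}+\|g^m\|_{L^1}\le C,\\
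 \|\mu_M\|_{L^2(0,T;H^1)}+\|\partial_t\hat c_M\|_{L^2(0,T;(H^1)^*)}
 +\|\partial_t\hat z_M\|_{L^2(\Omega_T)}\le C .
\end{gather*}
\end{lemma}

\begin{proof}
Let $K:=\max_{0\le m\le M}\E(q^m)$. All $c^m$ have the same mean, so the
inequalities of Poincar\'e and Korn and \eqref{eq:growe} give
$\|c^m\|_{H^1}+\|u^m\|_{H^1}+\|\sigma^m\|_{L^2}\le C(1+K)^{1/2}$. Summing
\eqref{eq:d4}, we obtain for every $l\le M$
\[
 \E(q^l)+\int_0^{l\tau}\!\!\int_\Omega\beta|\partial_t\hat z_M|^2+|\nabla\mu_M|^2\dxt
 \le\E(q^0)+C(1+K)^{1/2}\|\partial_tb\|_{L^1(0,T;H^1)} .
\]
Hence $K\le C+C(1+K)^{1/2}$, so $K$ and the dissipation are bounded. This bounds
$z^m$ as well, since $z^m\in Z$. The bounds for $f^m$ and $g^m$ follow from
\eqref{eq:omega} and \eqref{eq:growD}. As $\mu^m$ and $f^m$ have the same mean,
Poincar\'e's inequality bounds $\mu_M$. Finally, \eqref{eq:d1} bounds
$\partial_t\hat c_M$.
\end{proof}

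\subsection{Passage to the limit: $M\to\infty$}\label{sec:limit}

\begin{lemma}[Convergence of the discrete solutions]\label{lem:conv}
There are $\mu\in L^2(0,T;H^1)$ and $q=(u,c,z)\in\mathcal Q$ with $q(0)=q^0$,
$0\le z\le1$, $\partial_tz\le0$, $u\in C([0,T];H^1)$ and
$u(t)=U(b(t),c(t),z(t))$ for all $t$, such that along a subsequence:
\begin{enumerate}
\item $\hat c_M,c_M\to c$ and $\partial_t\hat z_M\wto\partial_tz$ in
$L^2(\Omega_T)$, $\mu_M\wto\mu$ in $L^2(0,T;H^1)$, and
\[
 \delta_M:=\sup\nolimits_{[0,T]\times\overline\Omega}|z_M-z|\to0;
\]
\item for every $t\in[0,T]$, $u_M(t),u_M^-(t)\to u(t)$ in $H^1$,
$c_M(t),c_M^-(t)\wto c(t)$ in $H^1$, and $z_M(t),z_M^-(t)\wto z(t)$ in $W^{1,p}$;
\item $f_M\wto\partial_cW(q)$ in $L^2(\Omega_T)$, while $g_M\to\partial_zW(q)$
and $\sigma_M:e(\partial_tb)\to\partial_eW(q):e(\partial_tb)$ in $L^1(\Omega_T)$;
\item $\nabla c_M\to\nabla c$ in $L^2(\Omega_T)$ and $\nabla z_M\to\nabla z$ in
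$L^p(\Omega_T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $p>n$, the embedding $W^{1,p}\hookrightarrow C(\overline\Omega)$ is
compact. By Lemma~\ref{lem:apriori} and the Aubin-Lions-Simon theorem, a
subsequence satisfies $\hat c_M\to c$ in $C([0,T];L^2)$ and $\hat z_M\to z$ in
$C([0,T]\times\overline\Omega)$, together with the weak convergences in (i). The
limits inherit the bounds, the initial values and the constraints. The functions
$c_M(t)$ and $c_M^-(t)$ are values of $\hat c_M$ at times within $\tau$ of $t$.
They therefore converge to $c(t)$ in $L^2$, uniformly in $t$. In the same way,
$z_M$ and $z_M^-$ converge uniformly to $z$.

(ii) The claims for $c$ and $z$ now follow from the bounds in
Lemma~\ref{lem:apriori}. These bounds also show that $c$ and $z$ are weakly
continuous in time with values in $H^1$ and $W^{1,p}$. Define
$u(t):=U(b(t),c(t),z(t))$. We have $b\in C([0,T];H^1)$, $u_M=U(b_M,c_M,z_M)$ and
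$u_M^-=U(b_M^-,c_M^-,z_M^-)$. Thus Lemma~\ref{lem:U} gives both the continuity of
$u$ and the remaining claim.

(iii) By (ii) and Lemma~\ref{lem:cont}, for each $t>0$ we have
$f_M(t)\wto\partial_cW(q(t))$ and $\sigma_M(t)\to\partial_eW(q(t))$ in $L^2$, and
$g_M(t)\to\partial_zW(q(t))$ in $L^1$. These sequences are bounded uniformly in
$t$, and $e(\partial_tb)\in L^1(0,T;L^2)$. Dominated convergence in $t$ gives
(iii).

(iv) We test \eqref{eq:d2} with $c_M(t)-c(t)$, and \eqref{eq:d3} with
$z(t)-z_M(t)-\delta_M$, which takes values in $[-2\delta_M,0]$. Integration in
time and convexity give
\begin{align*}
 \frac12\int_{\Omega_T}|\nabla c_M|^2-|\nabla c|^2\dxt
 &\le\int_{\Omega_T}\nabla c_M\cdot\nabla(c_M-c)\dxt\\
 &\le\|\mu_M-f_M\|_{L^2(\Omega_T)}\|c_M-c\|_{L^2(\Omega_T)},\\
 \frac1p\int_{\Omega_T}|\nabla z_M|^p-|\nabla z|^p\dxt
 &\le\int_{\Omega_T}|\nabla z_M|^{p-2}\nabla z_M\cdot\nabla(z_M-z)\dxt\\
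 &\le2\delta_M\|h_M+r_M\|_{L^1(\Omega_T)} .
\end{align*}
Both right-hand sides tend to $0$ by (i) and Lemma~\ref{lem:apriori}. The
gradients converge weakly, so they converge strongly by the Radon-Riesz property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $q$ and $\mu$ from Lemma~\ref{lem:conv} and define $r\in L^1(\Omega_T)$ by
\eqref{eq:r}. The initial and boundary conditions and the constraints hold by
that lemma. We check conditions (i)--(iv) of Definition~\ref{def:weak}.

(i) For $\zeta$ as in \eqref{eq:w1}, equation \eqref{eq:d1} and integration by
parts in time give
\[
 \int_{\Omega_T}(\hat c_M-c^0)\partial_t\zeta\dxt
 =\int_{\Omega_T}\nabla\mu_M\cdot\nabla\zeta\dxt .
\]
By Lemma~\ref{lem:conv}, this identity converges to \eqref{eq:w1}, and the time
integral of \eqref{eq:d2} converges to \eqref{eq:w2}.

(ii) Equation \eqref{eq:w3} is the time integral of \eqref{eq:U}.

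(iii) Let $\zeta\in L^p(0,T;W^{1,p}_-)\cap L^\infty(\Omega_T)$. We have
$\{z_M=0\}\subset\{z\le\delta_M\}$, and
$\chi_{\{z\le\delta_M\}}\to\chi_{\{z=0\}}$ pointwise. Since $g_M$ converges
strongly in $L^1(\Omega_T)$,
\[
 \int_{\Omega_T}r_M\zeta\dxt\le\int_{\{z\le\delta_M\}}[g_M]^+|\zeta|\dxt
 \longrightarrow\int_{\Omega_T}r\zeta\dxt .
\]
The other terms in the time integral of \eqref{eq:d3} converge by
Lemma~\ref{lem:conv} (i), (iii) and (iv). This proves \eqref{eq:w4}. Inequality
\eqref{eq:w5} holds because $r\le0$ and $rz=0$.

(iv) Let $0\le t_1\le t_2\le T$ and
$J_M:=(\tau\lceil t_1/\tau\rceil,\tau\lceil t_2/\tau\rceil]$. Summing
\eqref{eq:d4} over the time steps in $J_M$ gives
\begin{multline}\label{eq:sum}
 \E(q_M(t_2))+\alpha\int_\Omega z_M(t_1)-z_M(t_2)\dx
 +\int_{J_M}\!\int_\Omega\beta|\partial_t\hat z_M|^2+|\nabla\mu_M|^2\dxt\\
 \le\E(q_M(t_1))+\int_{J_M}\!\int_\Omega\sigma_M:e(\partial_tb)\dxt .
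\end{multline}
The term with $\alpha$ converges because $\delta_M\to0$. Since
$\chi_{J_M}\to\chi_{(t_1,t_2)}$ a.e., the last integral converges by
Lemma~\ref{lem:conv} (iii). Also, $\chi_{J_M}(\partial_t\hat z_M,\nabla\mu_M)$
converges weakly in $L^2(\Omega_T)$ to
$\chi_{(t_1,t_2)}(\partial_tz,\nabla\mu)$, so the dissipation is lower
semicontinuous.

It remains to treat the energies. By Lemma~\ref{lem:conv} (ii) and
Lemma~\ref{lem:cont}, $W(q_M(t))\to W(q(t))$ in $L^1$ for every $t$. With the weak
lower semicontinuity of the gradient terms, this gives
$\E(q(t_2))\le\liminf\E(q_M(t_2))$ for every $t_2$. By Lemma~\ref{lem:conv} (iv),
along a further subsequence the gradient terms converge for a.e.\ $t$. Hence
$\E(q_M(t_1))\to\E(q(t_1))$ for a.e.\ $t_1$, and also for $t_1=0$ because
$q_M(0)=q(0)$. For these $t_1$ and every $t_2\ge t_1$, inequality \eqref{eq:sum}
yields \eqref{eq:w6}.
\end{proof}

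\subsection{Viscous case}\label{sec:visc}

\begin{proof}[Proof of Theorem~\ref{thm:visc}]
We repeat the proof with $\E_\varepsilon$ in place of $\E$ and with
$S_\varepsilon:\nabla(\cdot)$ in place of $\partial_eW:e(\cdot)$. Constants may
depend on $\varepsilon$. The damage step is unchanged, and the other two change
as follows.

\textit{Displacement.} Displacements are taken in $W^{1,4}$ and stresses in
$L^{4/3}$. The additional terms $|\nabla u|^4$ and $|\nabla u|^2\nabla u$ are
continuous from $W^{1,4}$ to $L^1$ and to $L^{4/3}$. The functional
$\E_\varepsilon(\cdot,c,z)$ is strictly convex and coercive on
$w+W^{1,4}_\Gamma$. Since $(|A|^2A-|B|^2B):(A-B)\ge\frac14|A-B|^4$, the
computation in Lemma~\ref{lem:U} becomes
\[
 \frac\varepsilon4\|\nabla\zeta_k\|_{L^4}^3
 \le\|S_\varepsilon(u,c,z)-S_\varepsilon(v_k,c_k,z_k)\|_{L^{4/3}}\to0 ,
\]
so that lemma holds in $W^{1,4}$. We put
$\sigma^m:=S_\varepsilon(u^{m-1}+b^m-b^{m-1},c^m,z^m)$. In
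Lemma~\ref{lem:apriori} we now have $\|u^m\|_{W^{1,4}}\le C(1+K)^{1/4}$ and
$\|\sigma^m\|_{L^{4/3}}\le C(1+K)^{3/4}$. Pairing with
$\nabla\partial_tb\in L^1(0,T;L^4)$ gives $K\le C+C(1+K)^{3/4}$, which again
bounds $K$.

\textit{Concentration.} We add the convex term
$\frac\varepsilon{2\tau}\|c-c^{m-1}\|_{L^2}^2$ in step (i). This adds the function
$\varepsilon\dot c^m$, which has mean zero, to $f^m$ in \eqref{eq:d2}.
Consequently $\varepsilon|\dot c^m|^2$ is added to the dissipation in
\eqref{eq:d4}. Thus $\partial_t\hat c_M$ is bounded in $L^2(\Omega_T)$ and
converges weakly to $\partial_tc$. The proofs of Lemma~\ref{lem:conv} (iv) and of
\eqref{eq:w2} use only the weak convergence of $f_M$ in $L^2(\Omega_T)$, so they
apply to $f_M+\varepsilon\partial_t\hat c_M$. In \eqref{eq:sum}, the new
dissipation term is lower semicontinuous like the other two.
\end{proof}

\end{document}
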